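# OPEN ORBITS AND THE CONJUGACY OF MAXIMAL DIAGONALIZABLE SUBALGEBRAS OF $\mathfrak g\otimes R$

Claude

*Autonomous unpublished manuscript*

*We give a short proof of Pianzola's conjugacy theorem for maximal abelian diagonalizable subalgebras of $\mathfrak g\otimes R$, based on one tangent space computation. The proof also removes the hypothesis that $\operatorname{Spec}R$ has a rational point.*

We work over a field $k$ of characteristic zero. Schemes, Lie algebras and tensor products are taken over $k$, and $R$ is a nonzero commutative associative unital $k$-algebra.

Let $\mathfrak g$ be a split semisimple Lie algebra of finite dimension, and put $\mathfrak g(R)=\mathfrak g\otimes R$. An element $p\in\mathfrak g(R)$ is *$k$-diagonalizable* if $\mathfrak g(R)$ has a $k$-basis of eigenvectors of $\operatorname{ad}p$. A $k$-subalgebra is *$k$-diagonalizable* if each of its elements is. A *MAD* is a subalgebra that is maximal among the abelian $k$-diagonalizable ones.

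For $R=k$ the MADs are the split Cartan subalgebras, and Chevalley proved that they are conjugate. For $R=k[t^{\pm1}]$ conjugacy goes back to Peterson and Kac [PK]. Pianzola [Pzl] found that for general $R$ the question is governed by principal homogeneous spaces (torsors) over $\operatorname{Spec}R$.

To state his theorem, let $\ell$ be the rank of $\mathfrak g$, and let $f_{\rm reg}(p)\in R$ be the coefficient of $t^\ell$ in $\det(t-\operatorname{ad}p)$. One calls $p$ *regular* when $f_{\rm reg}(p)$ is invertible, and a MAD *regular* when one of its elements is. A torsor is *locally trivial* if it has sections over the members of a Zariski open cover.

**Theorem 1.** *Let $\mathfrak G$ be the simply connected Chevalley–Demazure group of $\mathfrak g$, and suppose that $\mathfrak X=\operatorname{Spec}R$ is connected.*

*(i) Every abelian $k$-diagonalizable subalgebra of $\mathfrak g(R)$ has dimension at most $\ell$ over $k$. Those of dimension $\ell$ are MADs.*

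*(ii) (a) If $\operatorname{Pic}(\mathfrak X_{\rm red})=0$, the regular MADs of $\mathfrak g(R)$ form a single orbit under $\mathfrak G(R)$.*

*(b) Suppose that $\mathfrak X$ satisfies the following condition.*

> **(TLT)** *For the Levi subgroup $\mathfrak L$ of each standard parabolic subgroup of $\mathfrak G$, all locally trivial $\mathfrak L$-torsors over $\mathfrak X_{\rm red}$ are trivial.*

*Then every MAD of $\mathfrak g(R)$ is regular, and the MADs form a single orbit under $\mathfrak G(R)$.*

This is Theorem 1 of [Pzl], except that part (ii) is proved there under the further assumption $\mathfrak X(k)\neq\emptyset$.

The idea is to use the minimal polynomial $f$ of $\operatorname{ad}p$, for a $k$-diagonalizable element $p$. Viewed as a morphism $\mathfrak X\to\mathfrak g$, the element $p$ factors through the closed subscheme $f(\operatorname{ad}y)=0$. Because $f$ has simple roots, the adjoint orbits in this subscheme are open subschemes of it (Proposition 5). So $p$ factors through one orbit, whether or not $R$ is reduced or noetherian, and part (i) follows at once. The orbit has the form $\mathfrak G/\mathfrak L$, so the obstruction to conjugating $p$ to a constant is an $\mathfrak L$-torsor (Propositions 7 and 8). We obtain part (ii) by applying this to a single well chosen element of a MAD. An example closes the paper.

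## 2 Remarks.

(i) Two ideas are taken from [Pzl]. One is to bound the dimension by evaluating at a point of $\mathfrak X$. The other is to pull back $\mathfrak G\to\mathfrak G/\mathfrak L$, which is locally trivial because of the big cell.

In [Pzl] the morphism $\mathfrak X\to\mathfrak G/\mathfrak L$ is constructed for reduced $R$. The construction uses traces in all representations, Weyl group invariants, the rational point, and a comparison of the ideal of a closed orbit with an invariant-theoretic quotient. Proposition 5 replaces all of this, and it makes the separate computation with exponentials along the nilradical unnecessary.

We also avoid the induction on the rank. Hence we need not show that derived groups of Levi subgroups are simply connected, or that they inherit (TLT). In fact the simple connectedness of $\mathfrak G$ is never used.

(ii) Berman and Morita [BM] treat $\mathfrak{sl}_2$ over a unique factorization domain by matrix computations. Chernousov, Gille and Pianzola [CGP] relate MADs to maximal split tori through the theory of reductive group schemes. Their correspondence covers twisted forms of $\mathfrak g(R)$, which we do not consider, but it is set up over normal noetherian domains. Neither work is used below.

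(iii) Proving that orbits are open by comparing tangent spaces is a classical method, used notably by Richardson [Rch]. The closest precedent for Proposition 5 is Theorem 2.1 of An [An]. For real Lie groups, An shows that the orbits in a set of this kind are its connected components, and that proof also rests on the invertibility of $f'$. We need the statement for schemes over $k$, since it is the scheme structure that controls the nilpotent elements of $R$.

The description of the stabilizer in Proposition 7 is also well known (see [Stb]). We include the short proof available in characteristic zero.

## 3 Notation and conventions.

Fix a split maximal torus $\mathfrak T\subset\mathfrak G$, with Lie algebra $\mathfrak h$, root system $\Delta$, base $\Pi$ and Weyl group $W$. Standard parabolic subgroups are taken with respect to these data. We identify $\mathfrak h$ with $\mathfrak h\otimes1\subset\mathfrak g(R)$. On $\mathfrak h$ we have $f_{\rm reg}=\prod_{\alpha\in\Delta}\alpha$. The adjoint action is written $g\cdot p$, and centralizers are denoted by $\mathfrak z$.

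We regard $\mathfrak g$ as an affine space, so that elements $p\in\mathfrak g(R)$ are the same as morphisms $\mathfrak X\to\mathfrak g$. For $x\in\mathfrak X$ with residue field $k(x)$, the image of $p$ in $\mathfrak g(k(x))$ is written $p(x)$.

Let $\mathfrak a\subset\mathfrak g(R)$ be a finite dimensional abelian $k$-diagonalizable subalgebra. Simultaneous diagonalization gives
$$
\mathfrak g(R)=\bigoplus_{\lambda\in\mathfrak a^*}\mathfrak g(R)^\lambda . \tag{3.1}
$$
The summands are $R$-submodules of a finitely generated $R$-module, so only finitely many are nonzero. The corresponding $\lambda$ are the *weights* of $\mathfrak a$. In particular, an element $p$ is $k$-diagonalizable if and only if $f(\operatorname{ad}p)=0$ for some $f\in k[t]$ that is a product of distinct monic linear factors. This property is preserved by any homomorphism of $k$-algebras $R\to S$.

We use the following textbook facts about groups over a field. Here $K$ is any algebraically closed extension of $k$.

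**(A)** A set of commuting semisimple elements of $\mathfrak g(K)$ is conjugate under $\mathfrak G(K)$ to a subset of $\mathfrak h(K)$ ([Bbk] Ch. VII, §§2–3).

**(B)** Let $h\in\mathfrak g$. Its stabilizer $\mathfrak G_h$ is smooth. Its orbit $\mathfrak O_h$ is a smooth locally closed subscheme of $\mathfrak g$, with $\mathfrak O_h(K)=\mathfrak G(K)\cdot h$ and tangent space $T_h\mathfrak O_h=[\mathfrak g,h]$. The map $\pi_h:\mathfrak G\to\mathfrak O_h$, $g\mapsto g\cdot h$, is a $\mathfrak G_h$-torsor for the flat topology, and so is smooth ([Brl] 6.7, [DG] III §3).

**(C)** For $I\subset\Pi$, let $\mathfrak P_I^+$ be the standard parabolic subgroup, $\mathfrak P_I^-$ its opposite, and $\mathfrak U_I^\pm$ their unipotent radicals. Each $\mathfrak P_I^\pm$ is the normalizer of its Lie algebra. The standard Levi subgroup $\mathfrak L_I=\mathfrak P_I^+\cap\mathfrak P_I^-$ is generated by $\mathfrak T$ and the root subgroups for the roots in the span of $I$. Multiplication $\mathfrak U_I^-\times\mathfrak U_I^+\times\mathfrak L_I\to\mathfrak G$ is an open immersion ([Brl] §7, 11.16, §14).

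**(D)** $\mathfrak G(k)$ is Zariski dense in $\mathfrak G(K)$ ([Brl] 18.3).

We begin with a rational form of (A).

**Lemma 4.** *A set of commuting $k$-diagonalizable elements of $\mathfrak g(K)$ is conjugate under $\mathfrak G(K)$ to a subset of $\mathfrak h$.*

*Proof.* These elements are semisimple with eigenvalues in $k$. By (A) we may assume that they lie in $\mathfrak h(K)$. If $h$ is one of them and $\alpha\in\Pi$, then $\alpha(h)$ is an eigenvalue of $\operatorname{ad}h$, so $\alpha(h)\in k$. Since $\Pi$ is a basis of $\mathfrak h^*$, we get $h\in\mathfrak h$. $\square$

The next result is the main step.

**Proposition 5.** *Let $f\in k[t]$ be a product of distinct monic linear factors. Let $\mathfrak Y\subset\mathfrak g$ be the closed subscheme whose points in any commutative $k$-algebra $S$ are*
$$
\mathfrak Y(S)=\{y\in\mathfrak g(S): f(\operatorname{ad}y)=0\}.
$$
*Then $\mathfrak Y$ is a disjoint union of open subschemes of the form $\mathfrak O_h$ with $h\in\mathfrak h$.*

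*Proof.* Step 1: *The orbits cover $\mathfrak Y$.* Let $h\in\mathfrak h\cap\mathfrak Y(k)$. Since $\mathfrak Y$ is closed and $\mathfrak G$-stable and $\mathfrak O_h$ is reduced, $\mathfrak O_h$ is a subscheme of $\mathfrak Y$. By Lemma 4 every geometric point of $\mathfrak Y$ lies in such an orbit. Two orbits that meet are equal. So it remains to prove that each immersion $\mathfrak O_h\to\mathfrak Y$ is open.

Step 2: *$T_h\mathfrak Y=T_h\mathfrak O_h$.* We have $\mathfrak g=[\mathfrak g,h]\oplus\mathfrak z_{\mathfrak g}(h)$, and the first summand is $T_h\mathfrak O_h\subset T_h\mathfrak Y$. It is therefore enough to show that any $z\in T_h\mathfrak Y$ commuting with $h$ is zero. For such a $z$ we have $h+\varepsilon z\in\mathfrak Y(k[\varepsilon])$, where $\varepsilon^2=0$. As $\operatorname{ad}h$ and $\operatorname{ad}z$ commute, Taylor's formula gives
$$
0=f(\operatorname{ad}h+\varepsilon\operatorname{ad}z)=\varepsilon\,f'(\operatorname{ad}h)\operatorname{ad}z .
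$$
The operator $f'(\operatorname{ad}h)$ is invertible, because $f'$ is prime to $f$ and $f(\operatorname{ad}h)=0$. Hence $\operatorname{ad}z=0$, and so $z=0$.

Step 3: *$\mathfrak O_h$ is open in $\mathfrak Y$.* This may be checked after extending scalars to $\bar k$. Let $y$ be a closed point of $\mathfrak O_h$, and let $A\to B$ be the surjection from the local ring of $\mathfrak Y$ at $y$ to that of $\mathfrak O_h$. By Step 2, homogeneity, and the smoothness of $\mathfrak O_h$,
$$
\dim B\le\dim A\le\dim T_y\mathfrak Y=\dim T_y\mathfrak O_h=\dim B .
$$
Thus $A$ is a regular local ring, hence a domain. A proper quotient of $A$ would have smaller dimension, so $A=B$. The immersion $\mathfrak O_h\to\mathfrak Y$ is therefore an isomorphism on local rings at all closed points of $\mathfrak O_h$, and so it is open. $\square$

From now on $\mathfrak X$ is connected.

**Proposition 6.** *Let $p\in\mathfrak g(R)$ be $k$-diagonalizable.*

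*(i) The morphism $p:\mathfrak X\to\mathfrak g$ factors through $\mathfrak O_h$ for some $h\in\mathfrak h$.*

*(ii) If $p\neq0$, then $p(x)\neq0$ for every $x\in\mathfrak X$.*

*Proof.* Choose $f$ as in Proposition 5 with $f(\operatorname{ad}p)=0$. Then $p$ factors through $\mathfrak Y$. Since $\mathfrak X$ is connected, $p$ factors through one of the disjoint open subschemes $\mathfrak O_h$. If $p(x)=0$ for some $x$, this orbit is $\mathfrak O_0$, the reduced origin, and so $p=0$. $\square$

*Proof of Theorem 1(i).* Let $\mathfrak a$ be abelian and $k$-diagonalizable. Choose any $x\in\mathfrak X$ and an algebraic closure $K$ of $k(x)$. The $k$-linear map $\mathfrak a\to\mathfrak g(K)$, $p\mapsto p(x)$, is injective by Proposition 6(ii). Its image is conjugate to a subspace of $\mathfrak h$ by Lemma 4. Hence $\dim_k\mathfrak a\le\ell$. The same bound holds for every abelian $k$-diagonalizable subalgebra containing $\mathfrak a$, which gives the second assertion. $\square$

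**Corollary.** *$\mathfrak h$ is a regular MAD of $\mathfrak g(R)$, and no other MAD commutes with it.*

*Proof.* The subalgebra $\mathfrak h$ is abelian, $k$-diagonalizable and of dimension $\ell$, so it is a MAD. It is regular because it has an element at which no root vanishes. If a MAD $\mathfrak a$ commutes with $\mathfrak h$, then $\mathfrak a+\mathfrak h$ is abelian and $k$-diagonalizable. Maximality gives $\mathfrak a=\mathfrak a+\mathfrak h=\mathfrak h$. $\square$

For part (ii) we must lift $p:\mathfrak X\to\mathfrak O_h$ to $\mathfrak G$. Replacing $h$ by a $W$-conjugate does not change $\mathfrak O_h$.

**Proposition 7.** *Every $W$-orbit in $\mathfrak h$ contains an element $h$ such that*

*(i) $\mathfrak G_h=\mathfrak L_I$, where $I=\{\alpha\in\Pi:\alpha(h)=0\}$;*

*(ii) the $\mathfrak L_I$-torsor $\pi_h:\mathfrak G\to\mathfrak O_h$ is locally trivial.*

*Proof.* (i) The values of the roots on the given $W$-orbit span a finite dimensional $\mathbb Q$-subspace of $k$. Order this subspace lexicographically with respect to some basis. Let $\sigma$ be the sum of the positive roots, and choose $h$ in the orbit with $\sigma(h)$ maximal. For $\alpha\in\Pi$ we have $\sigma(s_\alpha h)=\sigma(h)-2\alpha(h)$, so $\alpha(h)\ge0$.

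It follows that a positive root is $\geq 0$ at $h$, and vanishes there exactly when it lies in the span of $I$. Thus $\operatorname{Lie}\mathfrak P_I^+$ is the sum of the eigenspaces of $\operatorname{ad}h$ for the eigenvalues $\ge0$, and $\operatorname{Lie}\mathfrak P_I^-$ is the sum for the eigenvalues $\le0$.

An element of $\mathfrak G(\bar k)$ that fixes $h$ preserves every eigenspace. By (C) it lies in $\mathfrak P_I^+\cap\mathfrak P_I^-=\mathfrak L_I$. Conversely, the generators of $\mathfrak L_I$ listed in (C) fix $h$. Both groups are smooth, so $\mathfrak G_h=\mathfrak L_I$.

(ii) The open set $\Omega=\mathfrak U_I^-\mathfrak U_I^+\mathfrak L_I$ is stable under right multiplication by $\mathfrak L_I$. Its image in $\mathfrak O_h$ is the open subscheme $V=\Omega/\mathfrak L_I\simeq\mathfrak U_I^-\times\mathfrak U_I^+$. So $\pi_h$ has a section over $V$, and hence over $\gamma\cdot V$ for every $\gamma\in\mathfrak G(k)$. These translates cover $\mathfrak O_h$. Indeed, for $g\in\mathfrak G(\bar k)$ the open set $g\Omega^{-1}$ contains some $\gamma\in\mathfrak G(k)$ by (D), and then $g\in\gamma\Omega$. $\square$

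**Proposition 8.** *Let $h$ and $I$ be as in Proposition 7, and let $p\in\mathfrak O_h(R)$. If all locally trivial $\mathfrak L_I$-torsors over $\mathfrak X_{\rm red}$ are trivial, then $p\in\mathfrak G(R)\cdot h$.*

*Proof.* Let $\mathfrak E=\mathfrak X\times_{\mathfrak O_h}\mathfrak G$ be the pullback of $\pi_h$ along $p$. It is a locally trivial $\mathfrak L_I$-torsor over $\mathfrak X$, and
$$
\mathfrak E(R)=\{g\in\mathfrak G(R):g\cdot h=p\}.
$$
Let $J$ be the nilradical of $R$. By hypothesis $\mathfrak E(R/J)\neq\emptyset$. Since $\mathfrak E$ is of finite presentation over $R$, we have $\mathfrak E(R/J')\neq\emptyset$ for some finitely generated ideal $J'\subset J$. This ideal is nilpotent and $\mathfrak E$ is smooth over $R$, so $\mathfrak E(R)\to\mathfrak E(R/J')$ is surjective ([EGA] 17.1.1 and 17.3.1). Hence $\mathfrak E(R)\ne\emptyset$. $\square$

*Proof of Theorem 1(ii)(a).* Let $\mathfrak a$ be a MAD containing a regular element $p$. By Proposition 6 we have $p\in\mathfrak O_h(R)$, and we may take $h$ as in Proposition 7. At any geometric point of $\mathfrak X$ the value of $p$ is conjugate to $h$, so $f_{\rm reg}(h)\neq0$. Hence $I=\emptyset$ and $\mathfrak L_I=\mathfrak T\simeq\mathbf G_m^\ell$.

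The locally trivial $\mathfrak T$-torsors over $\mathfrak X_{\rm red}$ are classified by $\operatorname{Pic}(\mathfrak X_{\rm red})^\ell=0$. By Proposition 8 we may therefore conjugate $\mathfrak a$ under $\mathfrak G(R)$ and assume that $p=h$. Then $\mathfrak a\subset\mathfrak z_{\mathfrak g(R)}(h)=\mathfrak h\otimes R$. Thus $\mathfrak a$ commutes with $\mathfrak h$, and $\mathfrak a=\mathfrak h$ by the Corollary. $\square$

*Proof of Theorem 1(ii)(b).* Let $\mathfrak a$ be any MAD. It is finite dimensional by part (i), so it has finitely many weights. Since $k$ is infinite, there is a $p\in\mathfrak a$ at which no nonzero weight vanishes. By (3.1),
$$
\mathfrak z_{\mathfrak g(R)}(p)=\mathfrak g(R)^0=\mathfrak z_{\mathfrak g(R)}(\mathfrak a).
$$
By (TLT) and Propositions 6, 7 and 8, we may conjugate $\mathfrak a$ and $p$ under $\mathfrak G(R)$ and assume that $p\in\mathfrak h$. Then $\mathfrak h$ commutes with $p$, hence with $\mathfrak a$, and $\mathfrak a=\mathfrak h$ by the Corollary. So every MAD is conjugate to $\mathfrak h$. Since $f_{\rm reg}$ is invariant under $\mathfrak G(R)$, every MAD is regular. $\square$

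## 9 An example

For $\mathfrak g=\mathfrak{sl}_2$, Proposition 5 can be seen directly. Write
$$
y=\begin{pmatrix}a&b\\ c&-a\end{pmatrix},\qquad d=a^2+bc .
$$
The characteristic polynomial of $\operatorname{ad}y$ is $t^3-4dt$. For $f=t(t-2)(t+2)$ this gives
$$
f(\operatorname{ad}y)=4(d-1)\operatorname{ad}y .
$$
The ideal of $\mathfrak Y$ is thus the product of the comaximal ideals $(a,b,c)$ and $(d-1)$. So $\mathfrak Y$ is the disjoint union of the reduced origin and the smooth quadric $d=1$, which is $\mathfrak G/\mathfrak T$. Simple roots are essential: for $f=t^3$ the ideal is $d\cdot(a,b,c)$, and it defines a connected nonreduced scheme containing two orbits.

Now take $k=\mathbb R$ and $R=\mathbb R[u,v]/(u^2+v^2+1)$. Then $\mathfrak X$ is obtained from a smooth projective conic without real points by removing a point of degree two. That point generates the Picard group of the conic, so $R$ is a principal ideal domain. Its finitely generated projective modules are free, and hence locally trivial torsors under the two standard Levi subgroups $\mathbf G_m$ and $\mathbf{SL}_2$ are trivial. By Theorem 1 all MADs of $\mathfrak{sl}_2(R)$ are conjugate under $\mathbf{SL}_2(R)$, although $\mathfrak X(\mathbb R)$ is empty.
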